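\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\oS}{\overline S}
\newcommand{\oR}{\overline R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Normalizations of group-based phylogenetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group-based model, polytope, normalization, Hilbert basis, syzygy}

\begin{abstract}
Let $G$ be a finite abelian group. We prove that, on claw trees with any number of leaves, the $p$-th syzygies of the normalization of the group-based model have degree less than $4|G|^2+2p|G|$. We also prove that the model is projectively normal on all trees if and only if it is so on the claw tree with $4|G|-3$ leaves. In contrast, for every group that is not normal on the tripod, the degrees of the generators of the normalization grow at least linearly with the diameter of the tree.
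\end{abstract}

\maketitle

\section{Introduction}

A Markov model of evolution on a tree determines an algebraic variety, whose equations can be used to infer the tree from DNA sequences. When the model comes from a finite abelian group $G$, a Fourier transform makes this variety toric, \cite{evans, ss}. It is denoted by $X_{G,T}$, where $T$ is the tree, and its lattice polytope by $P_{G,T}$. The basic case is the \textit{$n$-claw tree}, with one node and $n$ leaves, for which we write $X_{G,n}$ and $P_{G,n}$. The $3$-claw tree is the \textit{tripod}.

Toric geometry is most effective for normal polytopes, and so normality has been studied since the beginning of the subject, \cite{bw, mateusz, dbm}. It holds on all trees for $\ZZ_2$, $\ZZ_3$ and $\ZZ_2\times\ZZ_2$, see \cite{martinko, RM}. Dinu and Vodi\v cka \cite{DV} proved that, for a nontrivial group $G$, it holds on trivalent trees exactly when $G$ belongs to
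\[
\mathcal N=\{\ZZ_2,\ \ZZ_3,\ \ZZ_2\times\ZZ_2,\ \ZZ_4,\ \ZZ_5,\ \ZZ_7\}.
\]
They conjectured the same answer for all trees. Fiber products reduce this conjecture to claw trees, but leave infinitely many of those to be checked.

Thus almost all group-based models fail to be normal. The two standard remedies are to pass to the normalization, or to dilate the polytope, and one wants to know what they cost. The general bounds, for the degrees of the generators and for the dilation factor, are governed by the dimension of the polytope, \cite{bgt}. For claw trees this is $n(|G|-1)$, which grows with $n$.

For the ideal of $X_{G,n}$, Sturmfels and Sullivant \cite[Conjecture 29]{ss} proposed the degree bound $|G|$, independently of $n$. Micha{\l}ek and Ventura \cite{mv} proved that some bound depending only on $G$ exists, without an explicit value. We prove a bound of this kind for the normalization. It is quadratic in $|G|$ and covers the entire free resolution.

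Our induction merges two leaves into one. This operation is used for ideals in \cite{dbm, mv}, and for syzygies of Segre varieties in \cite{snowden}. Here it has to be applied to lattice points that need not be sums of vertices, so the exchange moves of \cite{mv} are not available. We replace them by a structural property of the faces of $P_{G,n}$.

The article is organized as follows. Section~\ref{prel} fixes the notation. In Section~\ref{merging} we study the faces of $P_{G,n}$ and show, in Theorem~\ref{merge}, that two leaves can be merged as soon as $n\ge 4|G|-2$. In Section~\ref{syz} we show that the possible merges form a complex with no homology in low degrees, and we deduce the bound on syzygies, Theorem~\ref{syzygies}. Section~\ref{long} builds indecomposable points of large degree on long trees. Section~\ref{final} collects the consequences for arbitrary trees.

To state the results, consider the normalization of the homogeneous coordinate ring of $X_{G,T}$. Let $t_p(G,T)$ be the largest degree of its minimal $p$-th syzygies over the ambient polynomial ring. Thus $t_0$ refers to module generators and $t_1$ to relations. Let $\nu(G,T)$ be the largest degree of its minimal generators as an algebra.

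\medskip
\textbf{Theorem A.} \textit{Let $G$ be a nontrivial finite abelian group. For all $n\ge3$ and $p\ge0$,
\[
t_p(G,n)\le (|G|-1)(4|G|-3)+2p|G|.
\]
Moreover, $X_{G,T}$ is projectively normal for all trees $T$ if and only if $P_{G,4|G|-3}$ is normal.}

\medskip
\textbf{Theorem B.} \textit{Let $G\notin\mathcal N$ be a nontrivial finite abelian group. Let $T$ be a tree with $\iota$ nodes, all of valency at least $3$, and let $\delta$ be the largest number of nodes on a path of $T$. Then
\[
\delta/4<\nu(G,T)<4|G|^2\iota.
\]}

\textbf{Corollary.} \textit{Let $G$ be a nontrivial finite abelian group. Dilation by $4|G|^2$ gives the integer decomposition property on all claw trees. A single factor that does so on all trivalent trees exists if and only if $G\in\mathcal N$.}

\medskip
Theorem A reduces the conjecture of Dinu and Vodi\v cka to the normality of three explicit polytopes. We have not decided these three cases, so the conjecture itself is not proved here.

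\section{Preliminaries}\label{prel}

Throughout, $G$ is a nontrivial finite abelian group and $q=|G|-1$. The \textit{nodes} of a tree are its vertices that are not leaves. Every tree has at least one node, and all nodes have valency at least $3$.

\subsection{Flows and polytopes}

Orient the edges of $T$. A \textit{flow} is a labeling of the edges by elements of $G$ such that, at each node, the incoming and the outgoing labels have the same sum. A flow on the $n$-claw tree is an $n$-tuple with sum $0$.

We use points $x$ with coordinates $x^i_g$, where $i$ is an edge and $g\in G$, and we write $e^i_g$ for the unit vectors. We call $x^i\in\RR^G$ the $i$-th \textit{block} of $x$. A block in $\NN^G$ is identified with a multiset of elements of $G$. To a labeling $w$ we associate $x(w)=\sum_i e^i_{w_i}$.

The vertices of $P_{G,T}$ are the points $x(r)$, where $r$ is a flow, \cite{ss, mateusz}. They generate a semigroup $S_T$, a lattice $L_T$ and a real cone $C_T$. We put $\oS_T=C_T\cap L_T$. For the $n$-claw tree we use the subscript $n$. All blocks of a point of $C_T$ have the same coordinate sum, called its \textit{degree}. By \cite[Theorem 2.3]{RM2},
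\begin{equation}\label{lattice}
L_n=\Big\{x\in\ZZ^{n|G|}:\ \text{all blocks have the same coordinate sum, and } \sum_{i,g}x^i_g\cdot g=0\Big\}.
\end{equation}

The polytope $P_{G,T}$ is \textit{normal} if $S_T=\oS_T$. The dilation $cP_{G,T}$ has the \textit{integer decomposition property} if every point of $\oS_T$ of degree $kc$ is a sum of $k$ points of $\oS_T$ of degree $c$.

\subsection{The normalization}

Let $A_T$ be the polynomial ring over $\CC$ with one variable for each flow. The homogeneous coordinate ring of $X_{G,T}$ is $\CC[S_T]$, and its normalization $\oR_T=\CC[\oS_T]$ is a finitely generated graded $A_T$-module.

For a graded module $N$ over a polynomial ring, let $t_p(N)$ be the top degree of $\Tor_p(N,\CC)$. We put $t_p(G,T)=t_p(\oR_T)$. In particular, $t_0(G,T)$ is the largest degree of a point of $\oS_T$ from which no vertex can be subtracted inside $\oS_T$. The number $\nu(G,T)$ is the largest degree of an \textit{indecomposable} point, i.e.\ a nonzero point of $\oS_T$ that is not a sum of two nonzero points of $\oS_T$. Hence $\nu\le\max(1,t_0)$.

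The ring $\oR_n$ is Cohen--Macaulay, and its canonical module is spanned by the interior points of $\oS_n$, \cite[Theorem 6.3.5]{bh}. These points have positive degree, so the regularity of $\oR_n$ is at most $\dim\oR_n-1\le nq$. Therefore
\begin{equation}\label{reg}
t_p(G,n)\le nq+p.
\end{equation}

\subsection{Reduction to claw trees}

The \textit{restriction} of $x$ to a node consists of the blocks of the edges at this node, with the labels of the outgoing edges negated. The following lemma is the usual fiber product description, \cite{seth, mateusz}.

\begin{Lemma}\label{glue}
A point lies in $C_T$ if and only if its restriction to each node lies in the cone of the corresponding claw tree. The same holds for $S_T$, $L_T$ and $\oS_T$.
\end{Lemma}
\begin{proof}
Necessity is clear. Two weighted families of flows on the two sides of an edge can be matched across it, provided that each label of the edge has the same total weight in both. Integer weights can be matched integrally. This proves the claim for $C_T$ and $S_T$.

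For $L_T$, add a large multiple of the sum of all vertices of $P_{G,T}$. Every restriction then becomes a sum of vertices, and the case of $S_T$ applies. The claim for $\oS_T$ follows.
\end{proof}

\section{Merging leaves}\label{merging}

We first show that the linear equations of a face of $C_n$ are almost entirely concentrated on a bounded number of leaves.

\begin{Lemma}\label{face}
Let $F$ be a nonzero face of $C_n$, and let $G_i$ be the set of $i$-th entries of the flows $r$ with $x(r)\in F$. Let $Z_i$ be the span of the vectors $e^i_a-e^i_{a'}$ with $a,a'\in G_i$. Then there is a set $J$ of at most $q$ leaves such that $\spn F\cap\bigoplus_{i\notin J}Z_i$ has codimension at most $q$ in $\bigoplus_{i\notin J}Z_i$.
\end{Lemma}
\begin{proof}
Choose a linear form $f$ that is nonnegative on $C_n$ and cuts out $F$. For any word $w\in G^n$, write $f(w)=f(x(w))$. Let $f'$ be a small generic perturbation of the linear form $f$, and call $f'(w)$ the \textit{cost} of $w$. Distinct words have distinct costs, and $f(w)<f(w')$ implies $f'(w)<f'(w')$.

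For $g\in G$, let $w^g$ be the cheapest word with sum $g$. It also minimizes $f$ among the words with sum $g$. We call these $q+1$ words \textit{optimal}. One of them is the cheapest word of all, which we denote by $b$. The cost is additive over the entries, so replacing an entry $w_i\ne b_i$ by $b_i$ makes any word $w$ cheaper.

Let $J$ be the set of indices $i$ at which some optimal word differs from $b$. For $i\in J$, let $w(i)$ be the cheapest such optimal word. Let $u$ be obtained from $w(i)$ by replacing the $i$-th entry by $b_i$. We claim that $u$ is optimal.

Let $h$ be the sum of $u$. Then $f'(w^h)\le f'(u)<f'(w(i))$, so $w^h_i=b_i$ by the choice of $w(i)$. Replace the $i$-th entry of $w^h$ by that of $w(i)$. The new word has the same sum as $w(i)$, and its cost is $f'(w^h)+f'(w(i))-f'(u)$. Since $w(i)$ is optimal, we get $f'(w^h)\ge f'(u)$. Hence $u=w^h$, as claimed.

If $w(i)=w(j)$ for some $j\neq i$, then $u$ is an optimal word with $u_j\ne b_j$ that is cheaper than $w(j)$. This is impossible. So the words $w(i)$ are distinct optimal words different from $b$, and $|J|\le q$.

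Now let $i\notin J$ and $a\in G_i$, and put $d=a-b_i$. The word $w^{-d}$ has $i$-th entry $b_i$. Replacing it by $a$ gives a flow $s$. Choose a flow $r$ with $f(r)=0$ and $r_i=a$, and let $r'$ be obtained from $r$ by replacing this entry by $b_i$. The word $r'$ has sum $-d$, so
\[
f(s)=f(w^{-d})+f(r)-f(r')\le 0.
\]
Thus $x(s)=x(w^{-d})+e^i_a-e^i_{b_i}$ lies in $F$. Consequently, every $z\in\bigoplus_{i\notin J}Z_i$ satisfies
\[
z=\sum_{i\notin J}\sum_{a\in G_i}z^i_a(e^i_a-e^i_{b_i})\equiv-\sum_{d\in G}c_d(z)\,x(w^{-d})\pmod{\spn F},
\]
where $c_d(z)=\sum_{i\notin J}z^i_{b_i+d}$. The $q+1$ linear forms $c_d$ add up to zero on $\bigoplus_{i\notin J}Z_i$. So their common kernel has codimension at most $q$, and it is contained in $\spn F$.
\end{proof}

Fix $x\in\oS_n$ and $m\le n/2$. For $1\le j\le m$, let $Q_j$ be the transportation polytope of nonnegative $G\times G$ matrices with row sums $x^{2j-1}$ and column sums $x^{2j}$. Since these sums are integers, the vertices of $Q_j$ are integer matrices. For a $G\times G$ matrix $N$, define $\sigma(N)\in\RR^G$ by $\sigma(N)_g=\sum_{a+b=g}N_{ab}$.

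Let $I\subseteq\{1,\dots,m\}$, and let $M=(M_j)_{j\in I}$ be a family with $M_j\in Q_j$. We denote by $x[M]$ the point with $n-|I|$ blocks obtained from $x$ by replacing the two blocks $x^{2j-1},x^{2j}$ by the single block $\sigma(M_j)$, for every $j\in I$. We call $M$ \textit{admissible} if $x[M]\in C_{n-|I|}$.

\begin{Lemma}\label{split}
The family $M$ is admissible if and only if there is an expression $x=\sum_r\lambda_rx(r)$ with $\lambda_r\ge0$ in which, for all $j\in I$ and $a,b\in G$, the flows with $(r_{2j-1},r_{2j})=(a,b)$ have total weight $(M_j)_{ab}$.

If $M$ is admissible and integral, then $x[M]\in\oS_{n-|I|}$. In this case, for every positive integer $e$, the condition $e\,x[M]\in S_{n-|I|}$ implies $ex\in S_n$.
\end{Lemma}
\begin{proof}
Given such an expression of $x$, adding the paired entries in each flow gives an expression of $x[M]$. Conversely, take a nonnegative expression of $x[M]$. The flows with entry $g$ at the $j$-th merged leaf have total weight $\sum_{a+b=g}(M_j)_{ab}$. We may therefore distribute this weight among the splittings $g=a+b$ as prescribed by $M_j$, one $j$ at a time. If all the data are integral, this can be done integrally, which gives the last assertion. Finally, $x[M]\in L_{n-|I|}$ for integral $M$, by \eqref{lattice}.
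\end{proof}

Let $\Pi\subseteq Q_1\times\dots\times Q_m$ be the polytope of admissible families indexed by all of $\{1,\dots,m\}$. By Lemma~\ref{split}, it is nonempty, and a partial family is admissible exactly when it extends to a point of $\Pi$. The next statement is a dimension count in the style of the Shapley--Folkman lemma.

\begin{Lemma}\label{skeleton}
Let $\Phi$ be a face of $\Pi$ of dimension $d$. For at least $m-2q-d$ indices $j$, the projection of $\Phi$ to $Q_j$ is a vertex of $Q_j$.
\end{Lemma}
\begin{proof}
We may assume $x\ne0$. Take $M$ in the relative interior of $\Phi$. If $M_j$ is a vertex of $Q_j$, then all of $\Phi$ projects to it. Let $B$ be the set of the other indices. For $j\in B$, choose a matrix $D_j\neq0$ with $M_j\pm D_j\in Q_j$.

Apply Lemma~\ref{face} to the face $F$ of $C_{n-m}$ that contains $x[M]$ in its relative interior. Here we give the $j$-th merged leaf the index $j$. The vector $\sigma(D_j)$ has coordinate sum zero, and its support is contained in that of $\sigma(M_j)$. Placed in the $j$-th block, it therefore lies in $Z_j$. Hence the tuples $(c_j)_{j\in B\setminus J}$ with $\sum_j c_j\sigma(D_j)\in\spn F$ form a space of dimension at least $|B|-2q$.

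For such a tuple, both points $M\pm\varepsilon(c_jD_j)_j$ lie in $\Pi$ when $\varepsilon$ is small, and so they lie in $\Phi$. The matrices $D_j$ are nonzero and belong to different factors. It follows that $d\ge|B|-2q$.
\end{proof}

\begin{Theorem}\label{merge}
Let $n\ge4|G|-2$ and $x\in\oS_n$. Then two blocks of $x$ can be merged by an integer matrix so that the resulting point lies in $\oS_{n-1}$.
\end{Theorem}
\begin{proof}
Apply Lemma~\ref{skeleton}, with $m=2q+1$, to a vertex $M$ of $\Pi$. Some $M_j$ is a vertex of $Q_j$, and hence integral. Now apply Lemma~\ref{split} to the family consisting of $M_j$ alone.
\end{proof}

\section{Syzygies for claw trees}\label{syz}

We keep $x\in\oS_n$ and the $m$ pairs of leaves. The admissible integral families form a simplicial complex $K_x$, in which the family $(M_j)_{j\in I}$ is the simplex with vertices $(j,M_j)$. Theorem~\ref{merge} was obtained by showing that this complex has a vertex. We now need a stronger statement.

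\begin{Lemma}\label{acyclic}
We have $\widetilde H_i(K_x;\CC)=0$ for all $i\le m-2q-2$.
\end{Lemma}
\begin{proof}
Call $(j,M_j)$ \textit{extreme} if $M_j$ is a vertex of $Q_j$. Let $K^s_x$ be the subcomplex of the simplices with at most $s$ non-extreme vertices.

Each extreme vertex determines a face of $\Pi$, consisting of the points with the given $j$-th component. The complex $K^0_x$ is the nerve of these faces, so it has the homology of their union. By Lemma~\ref{skeleton}, this union is a subcomplex of the face complex of $\Pi$ that contains the $(m-2q-1)$-skeleton. As $\Pi$ is contractible, $\widetilde H_i(K^0_x)=0$ for $i\le m-2q-2$.

For $s\geq1$, the chain complex of the pair $(K^s_x,K^{s-1}_x)$ is a direct sum over the simplices $M$ consisting of $s$ non-extreme vertices. The summand of $M$ is the augmented chain complex of $K^0_{x[M]}$, formed with the remaining $m-s$ pairs, shifted by $s$. By the previous paragraph, its homology vanishes in degrees at most $(m-s-2q-2)+s=m-2q-2$. The lemma follows by induction on $s$.
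\end{proof}

Undoing a merge replaces a label $g$ by all the pairs with sum $g$. The following lemma controls the effect of such a replacement on syzygies. It rests on the standard quadratic Gr\"obner basis of a Segre product.

Let $W,W',V$ be finite-dimensional vector spaces and $A=\Sym(W\oplus W')$. Besides the degree, give $A$ a second grading, the \textit{weight}, which is $1$ on $W$ and $0$ on $W'$. Let $N$ be a finitely generated bigraded $A$-module, with weight components $N_d$ for $d\ge0$. Its \textit{inflation}
\[
\widetilde N=\bigoplus_{d\geq0} N_d\otimes\Sym^dV
\]
is a module over $\widetilde A=\Sym((W\otimes V)\oplus W')$, graded by the degree of $N$.

\begin{Lemma}\label{inflate}
If $t_i(N)\le c+2i$ for all $i\le p$, then $t_i(\widetilde N)\le c+2i$ for all $i\le p$.
\end{Lemma}
\begin{proof}
Suppose first that $N$ is free on one generator of degree $0$ and weight $d\ge0$. We show that $t_i(\widetilde N)\le2i$. The variables from $W'$ play no role, so we may take
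\[
\widetilde N=\bigoplus_{k\geq 0}\Sym^kW\otimes\Sym^{d+k}V.
\]
Choose ordered bases $(w_a)$ of $W$ and $(v_b)$ of $V$, and put $z_{ab}=w_a\otimes v_b$. The module $\widetilde N$ has one generator $\epsilon_\mu$ for each monomial $\mu$ of degree $d$ in the $v_b$. For $a<a'$ and $b<b'$ in the first expression, and for $b<b'$ in the second, we have the relations
\[
(z_{ab'}z_{a'b}-z_{ab}z_{a'b'})\,\epsilon_\mu,\qquad z_{ab}\,\epsilon_{\mu'v_{b'}}-z_{ab'}\,\epsilon_{\mu'v_b}.
\]
Choose a term order that first compares the sums of the indices in $\mu$, and then uses an antidiagonal order on the $z_{ab}$. In each relation the first term is leading. The monomials divisible by no leading term are the products $z_{a_1b_1}\cdots z_{a_kb_k}\epsilon_\mu$ with $a_1\le\dots\le a_k$ and $b_1\le\dots\le b_k$, in which no index of $\mu$ exceeds any $b_l$. They map bijectively to the monomial basis of $\widetilde N$, so the relations form a Gr\"obner basis.

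The quotient by the initial submodule is a direct sum of quotients of $\widetilde A$ by monomials of degree at most $2$. The Taylor resolution and the semicontinuity of Betti numbers give $t_i(\widetilde N)\le2i$.

In general, let $F_\bullet$ be the minimal bigraded free resolution of $N$. Its generators have nonnegative weights. Inflation is exact, so $\widetilde F_\bullet$ resolves $\widetilde N$, and
\[
t_i(\widetilde N)\le\max_{l\le i}t_{i-l}(\widetilde F_l)\le\max_{l\le i}\big(t_l(N)+2(i-l)\big)\le c+2i.\qedhere
\]
\end{proof}

\begin{Theorem}\label{syzygies}
For all $n\ge3$ and $p\ge0$, we have $t_p(G,n)\le\tau_p:=q(4q+1)+2p|G|$.
\end{Theorem}
\begin{proof}
We use induction on $n$, for all $p$ at once. If $n\le4q+2p+1$, the bound follows from \eqref{reg}. Otherwise we can form $m=2q+p+1$ disjoint pairs of leaves.

For $I\subseteq\{1,\dots,m\}$, let $N_I$ be the vector space with basis the pairs $(x,M)$, where $x\in\oS_n$ and $M$ is an admissible integral family for $x$ indexed by $I$. It is a graded $A_n$-module: the variable of a flow $r$ adds $x(r)$ to $x$, and adds $1$ to the entry $(r_{2j-1},r_{2j})$ of each $M_j$. Put $E_s=\bigoplus_{|I|=s}N_I$, so that $E_0=\oR_n$.

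Forgetting one of the matrices is $A_n$-linear. The alternating sums of these maps make $E_\bullet$ a complex, whose component of multidegree $x$ is the augmented chain complex of $K_x$. Its homology at $E_s$ is $\widetilde H_{s-1}(K_x)$. Since $m-2q-2=p-1$, Lemma~\ref{acyclic} shows that
\[
E_{p+1}\longrightarrow E_p\longrightarrow\cdots\longrightarrow E_1\longrightarrow\oR_n\longrightarrow0
\]
is exact. Splitting it into short exact sequences, we obtain
\begin{equation}\label{chase}
t_p(G,n)\le\max_{1\le s\le p+1}t_{p+1-s}(E_s).
\end{equation}

Let $|I|=s\ge1$. By Lemma~\ref{split} and \eqref{lattice}, a basis element of $N_I$ amounts to a point $y\in\oS_{n-s}$ together with nonnegative integer matrices $M_j$ such that $\sigma(M_j)=y^j$ for $j\in I$. Here $y^j$ denotes the block of the $j$-th merged leaf. Let $V_g$ be the vector space with basis the pairs $(a,b)$ with $a+b=g$. Then
\[
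N_I=\bigoplus_{y\in\oS_{n-s}}\ \bigotimes_{j\in I,\ g\in G}\Sym^{y^j_g}V_g.
\]
So $N_I$ is obtained from $\oR_{n-s}$ by successive inflations, one for each weight $y^j_g$. The same inflations turn $A_{n-s}$ into $A_n$.

Put $c=q(4q+1)+2pq$. By induction, $t_i(G,n-s)\le\tau_i\le c+2i$ for $i\le p$. Lemma~\ref{inflate} gives $t_i(N_I)\le c+2i\le\tau_p$ for $i\le p$, and \eqref{chase} finishes the proof.
\end{proof}

\section{Indecomposable points on long trees}\label{long}

We now show that no such bound holds for trees with long paths. The idea is to place copies of one non-normal configuration along a path and to link them so that none can be split off.

We call a triple $(z,u,v)$, consisting of a point $z\in\oS_3$ and two flows on the tripod, \textit{rigid} if it has the following properties:
\begin{enumerate}[(i)]
\item We have $u_1\ne v_1$. The multiset $z^1$ contains two distinct elements $a,a'\notin\{u_1,v_1\}$, and $z^2$ contains an element $b\notin\{u_2,v_2\}$.
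\item Let $\alpha,\beta\in\NN$. Whenever $z+\alpha x(u)+\beta x(v)$ is written as a sum of two points of $\oS_3$, one of them equals $sx(u)+tx(v)$ for some integers $0\le s\le\alpha$ and $0\le t\le\beta$.
\end{enumerate}
The case $\alpha=\beta=0$ shows that $z$ is indecomposable. Our first construction treats groups of composite order. For even order, compare \cite[Proposition 2.1]{RM}.

\begin{Lemma}\label{composite}
Suppose that $g\in G$ has order $\ell\ge2$ and that $H=\langle g\rangle$ has index at least $3$. Then there is a rigid triple in which $z$ has degree $2\ell$.
\end{Lemma}
\begin{proof}
Since $|G/H|\ge3$, there is a flow $c=(c_1,c_2,c_3)$ with no entry in $H$. For $h\in H$, put $r_h=(h,-h,0)$ and $r'_h=(h,-h-g,g)$. Define
\[
z=\sum_{h\in H}\Big(\tfrac{\ell-1}{\ell}x(r_h)+\tfrac1\ell x(r'_h)+\tfrac1\ell x(r_h+c)+\tfrac{\ell-1}{\ell}x(r'_h+c)\Big).
\]
The first two blocks of $z$ are the sets $H\cup(c_1+H)$ and $H\cup(c_2+H)$. The third contains $g$ and $c_3$ once, and it contains $0$ and $c_3+g$ with multiplicity $\ell-1$. As $2\sum_{h\in H}h=0$ and $\ell g=0$, we get $z\in\oS_3$ from \eqref{lattice}. Put $u=r_0+c$ and $v=r_g+c$. Then (i) holds with $a=0$, $a'=g$ and $b=0$.

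Reducing modulo $H$ shows that the $4\ell$ flows above are the only flows with entries in the supports of the blocks of $z$. They form two cycles, namely $r_0,r'_0,r_g,r'_g,\dots$ and its translate by $c$. Two consecutive flows of a cycle share a first or second entry that occurs in no other of these flows. In a linear relation the coefficients must therefore alternate in sign along each cycle, and the third block forces them to vanish. So these vertices are linearly independent, and they span a face of $C_3$.

Consider a decomposition as in (ii). Both summands lie in this face, and their coefficients add up to those of the sum. On two consecutive flows of the first cycle, the coefficients of a summand have sum $0$ or $1$. Hence they are both zero, or both equal to those of $z$. It follows that one summand $y$ vanishes on the whole first cycle.

Since $y$ is integral, there is a real number $\theta$ such that, modulo $\ZZ$, its coefficients are $\theta$ on all $r'_h+c$ and $-\theta$ on all $r_h+c$. Thus $\theta\ell(e^3_{c_3+g}-e^3_{c_3})\in L_3$. By \eqref{lattice}, $\theta\ell$ is an integer that annihilates $g$, so $\theta\in\ZZ$. All coefficients of $y$ are therefore integers. Those of $z$ are less than $1$, and (ii) follows.
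\end{proof}

For groups of prime order we use the examples found by Dinu and Vodi\v cka \cite[Section 3]{DV}, with two superfluous vertices subtracted in the case of $\ZZ_{11}$. We need more than their non-normality, so we write them out.

\begin{Lemma}\label{prime}
If $G$ has prime order $\ell\ge11$, then there is a rigid triple in which $z$ has degree $6$.
\end{Lemma}
\begin{proof}
Let $z$ be half the sum of the twelve vertices given by the appropriate column of the table.
\[
{\small\begin{array}{c|ccccc}
&\ell=11&\ell=13&\ell=17&\ell=19&\ell\ge23\\ \hline
r_1&(0,3,8)&(6,1,6)&(8,2,7)&(6,1,12)&(2,7,-9)\\
r_2&(0,1,10)&(1,6,6)&(3,7,7)&(1,6,12)&(7,2,-9)\\
r_3&(4,8,10)&(1,12,0)&(3,14,0)&(1,18,0)&(7,-7,0)\\
r_4&(1,8,2)&(0,0,0)&(0,0,0)&(0,0,0)&(0,0,0)\\
r_5&(1,5,5)&(4,0,9)&(2,0,15)&(4,0,15)&(-1,0,1)\\
r_6&(5,1,5)&(4,8,1)&(2,13,2)&(4,8,7)&(-1,5,-4)\\
r_7&(5,6,0)&(9,8,9)&(6,13,15)&(15,8,15)&(-6,5,1)\\
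r_8&(10,1,0)&(9,2,2)&(6,5,6)&(15,2,2)&(-6,3,3)\\
r_9&(10,6,6)&(10,2,1)&(9,5,3)&(16,2,1)&(-10,3,7)\\
r_{10}&(2,3,6)&(10,1,2)&(9,2,6)&(16,1,2)&(-10,7,3)\\ \hline
u&(2,1,8)&(6,6,1)&(8,7,2)&(6,6,7)&(2,2,-4)\\
v&(4,5,2)&(0,12,1)&(0,14,3)&(0,18,1)&(0,-7,7)
\end{array}}
\]
In each position every entry occurs an even number of times. As $\ell$ is odd, \eqref{lattice} gives $z\in\oS_3$. Property (i) is visible in the table.

Running through the at most $36$ choices of two entries, one finds all flows with entries in the supports of the blocks of $z$. Apart from the twelve listed ones, these are
\[
(0,5,6),\ (0,6,5),\ (4,1,6)\quad\text{for }\ell=11,\qquad (0,2,15)\quad\text{for }\ell=17,
\]
and there are none in the other cases. For the last column it suffices to work over $\ZZ$, because every sum of three entries, one from each position, equals $-26$ or lies in $[-22,21]$.

We claim that the corresponding vertices are linearly independent. Call three flows a \textit{triangle} if any two of them share an entry that no other flow under consideration has in that position. The coefficients of a triangle vanish in every linear relation.

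For $\ell\ne11,17$, the flows split into the triangles
\[
\{r_1,r_2,u\},\quad\{r_3,r_4,v\},\quad\{r_5,r_6,r_7\},\quad\{r_8,r_9,r_{10}\}.
\]
For $\ell=17$, the first and the last of these are still triangles. Once they are removed, $(0,2,15)$ is the only flow with second entry $2$. Its coefficient vanishes, and two triangles remain.

For $\ell=11$, the set $\{r_1,r_{10},u\}$ is a triangle. Let $\theta$ be the coefficient of $r_5$. The coordinates
\[
x^1_1,\quad x^2_8,\quad x^3_2,\quad x^3_{10},\quad x^2_5,\quad x^1_0,\quad x^3_5,\quad x^1_5,\quad x^3_0,\quad x^1_{10}
\]
show in turn that $r_4$, $r_3$, $v$, $r_2$, $(0,5,6)$, $(0,6,5)$, $r_6$, $r_7$, $r_8$, $r_9$ have the coefficients
\[
-\theta,\quad\theta,\quad\theta,\quad-\theta,\quad-2\theta,\quad3\theta,\quad-4\theta,\quad4\theta,\quad-4\theta,\quad4\theta.
\]
The coordinate $x^2_6$ now gives $11\theta=0$ in $\RR$. So all these coefficients vanish, and then so does that of $(4,1,6)$. This proves the claim.

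In a decomposition as in (ii), the summands thus have well-defined coefficients. These are zero on the additional flows and lie in $[0,\frac12]$ on each $r_i$. For $1\le i\le9$, the flows $r_i$ and $r_{i+1}$ share an entry that no other of the twelve flows has in that position. So their coefficients in a summand are both $0$ or both $\frac12$. Hence one summand is $sx(u)+tx(v)$ with $0\le s\le\alpha+\frac12$ and $0\le t\le\beta+\frac12$. Since $u_1\neq v_1$, the numbers $s$ and $t$ are integers.
\end{proof}

A group $G\notin\mathcal N$ has either composite order at least $6$ or prime order at least $11$. In the first case, Lemma~\ref{composite} applies to an element of the smallest prime order. So every $G\notin\mathcal N$ has a rigid triple. We fix one, and we let $k_0\ge4$ be the degree of $z$.

\begin{Theorem}\label{chain}
Let $G\notin\mathcal N$ and $m\ge0$. If $T$ contains a path with $4m+2$ nodes, then $\oS_T$ contains an indecomposable point of degree $k_0+m$.
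\end{Theorem}
\begin{proof}
First let $T$ be the trivalent tree whose $4m+2$ nodes lie on one path. Draw it horizontally, so that each node has a left edge, a right edge and a pendant edge. Orient the edges so that, in a flow, the right label is the sum of the other two.

We define a point $X$ by its restrictions. From left to right, we place two nodes of level $0$, two \textit{transfer nodes}, two nodes of level $1$, two transfer nodes, and so on, ending with two nodes of level $m$. Both nodes of level $j$ carry the point
\[
y_j=z+(m-j)x(u)+jx(v).
\]
Precisely, the left, right and pendant multisets are $(y_j^1,-y_j^2,y_j^3)$ at the first node and $(-y_j^2,y_j^1,-y_j^3)$ at the second. Here the minus sign negates the elements of a multiset.

At a transfer node of type $g\to g'$, where $g\neq g'$, the right multiset arises from the left one by replacing one copy of $g$ by $g'$. The pendant multiset consists of one copy of $g'-g$ and of zeros. Between the levels $j-1$ and $j$ we use the type $a\to v_1$, followed by the type $u_1\to a$. Together they turn $y^1_{j-1}$ into $y^1_j$. The restriction to a transfer node is a sum of vertices, so $X\in\oS_T$ by Lemma~\ref{glue}. Its degree is $k_0+m$.

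Consider any nonnegative expression of the restriction to a transfer node of type $g\to g'$. The flows whose left and right labels differ have total weight $1$. The multiplicity of $g$ drops by $1$, so all this weight is on the flow with left label $g$ and right label $g'$. Consequently, in any summand of $X$, the left and right multisets at this node are either equal, or differ by the replacement of one $g$ by $g'$.

Let $X=Y+Y'$ in $\oS_T$. At each node of each level, property (ii) says that one of the summands is a combination of $x(u)$ and $x(v)$. We call it \textit{trivial} at this node. We claim that the same summand is trivial at all these nodes.

Suppose that different summands were trivial at the two nodes of one level. Then neither would contain $-b$ on the edge between them, whereas $X$ does. Suppose next that different summands were trivial at the two nodes adjacent to a pair of transfer nodes. The multiplicity of $a'$ in a summand does not change across transfer nodes. So neither summand would contain $a'$ on the edges between these two nodes, whereas $X$ does. This proves the claim.

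Let $Y$ be the trivial summand. It does not contain $a$ on the edge entering a pair of transfer nodes, nor on the edge leaving it. So it takes part in neither replacement. As $u_1\neq v_1$, it follows that $Y$ equals $sx(u)+tx(v)$, with the same $s$ and $t$, at all levels. Property (ii) gives $t=0$ at level $0$ and $s=0$ at level $m$. Hence $Y=0$, and $X$ is indecomposable.

For a general tree, prolong the given path to a leaf at both ends, and choose a further path from each of its $4m+2$ nodes to a leaf. This subtree is a subdivision of the tree above. Extend the flows constantly along the subdivided edges, and by the label $0$ elsewhere. This maps $X$ to a point of $\oS_T$. By Lemma~\ref{glue} and \eqref{lattice}, any decomposition of this point restricts to a decomposition of $X$ with the same degrees.
\end{proof}

\section{Arbitrary trees}\label{final}

We now assemble the results. The next theorem, together with Theorem~\ref{syzygies}, gives Theorem A.

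\begin{Theorem}\label{finite}
Let $N=4|G|-3$, and let $e$ be a positive integer such that $ex\in S_N$ for all $x\in\oS_N$. Then $ex\in S_T$ for every tree $T$ and all $x\in\oS_T$. In particular, $X_{G,T}$ is projectively normal for all trees if and only if $P_{G,N}$ is normal.
\end{Theorem}
\begin{proof}
By Lemma~\ref{glue}, it is enough to treat the $n$-claw trees. If $n\le N$, we append to $x$ blocks consisting only of copies of $0$. If $n>N$, we use induction on $n$, by means of Theorem~\ref{merge} and Lemma~\ref{split}. The last statement is the case $e=1$.
\end{proof}

Such an integer $e$ always exists, because $\oS_N$ is finitely generated. So every group has a saturation factor that is independent of the tree. Together with the known cases \cite{martinko, RM, DV}, the theorem also gives:

\begin{Corollary}
The conjecture of Dinu and Vodi\v cka, that $X_{G,T}$ is projectively normal exactly for $G\in\mathcal N$, is equivalent to the normality of the three polytopes $P_{\ZZ_4,13}$, $P_{\ZZ_5,17}$ and $P_{\ZZ_7,25}$.
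\end{Corollary}

The following statement contains Theorem B.

\begin{Theorem}\label{trees}
Let $T$ have $\iota$ nodes, and let $\delta$ be the largest number of nodes on a path of $T$. Then
\[
\nu(G,T)\le\max(1,t_0(G,T))\le(|G|-1)(4|G|-3)\,\iota,
\]
and $cP_{G,T}$ has the integer decomposition property for all integers $c\ge(|G|-1)(4|G|-3)\,\iota$. If $G\notin\mathcal N$, then $\nu(G,T)>\delta/4$.
\end{Theorem}
\begin{proof}
Recall that $\tau_0=(|G|-1)(4|G|-3)$. Let $x\in\oS_T$ have degree $k>\tau_0\iota$. By Theorem~\ref{syzygies}, at each node we can choose $k-\tau_0$ flows, counted with multiplicity, whose sum can be subtracted from the restriction of $x$ without leaving the cone.

Two submultisets of sizes $k-\alpha$ and $k-\beta$ in a multiset of size $k$ have at least $k-\alpha-\beta$ elements in common. So, gluing the chosen flows one node at a time, we obtain at least $k-\tau_0\iota>0$ flows on $T$. If $r$ is one of them, then $x-x(r)\in\oS_T$ by Lemma~\ref{glue}. Hence $t_0(G,T)\le\tau_0\iota$.

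For $c\ge\tau_0\iota$, a point of degree $kc$ is therefore the sum of a point of degree $c$ and of $(k-1)c$ vertices. Grouping these vertices gives the integer decomposition property.

The lower bound is clear for $\delta=1$. For $\delta\ge2$, Theorem~\ref{chain} gives
\[
\nu(G,T)\ge4+\lfloor(\delta-2)/4\rfloor>\delta/4.\qedhere
\]
\end{proof}

In particular, for $G\notin\mathcal N$ and trees whose nodes lie on one path, $\nu(G,T)$ grows linearly with the number of nodes, whatever the number of leaves. We also obtain a stronger form of the classification in \cite{DV}.

\begin{Corollary}
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $G\in\{\ZZ_2,\ZZ_3,\ZZ_2\times\ZZ_2,\ZZ_4,\ZZ_5,\ZZ_7\}$;
\item the numbers $\nu(G,T)$ are bounded as $T$ ranges over the trivalent trees;
\item there is an integer $c\geq1$ such that $cP_{G,T}$ has the integer decomposition property for every trivalent tree $T$.
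\end{enumerate}
\end{Corollary}
\begin{proof}
If (a) holds, then $P_{G,T}$ is normal for all trivalent trees by \cite{DV}, which gives (b) and (c). If (a) fails, Theorem~\ref{chain} provides indecomposable points of every degree at least $k_0$, in particular of degree $k_0c$. So (b) and (c) both fail.
\end{proof}

\begin{Remark}
For $\ZZ_2$, $\ZZ_3$ and $\ZZ_2\times\ZZ_2$, Theorem~\ref{syzygies} concerns the coordinate ring itself. For instance, the $p$-th syzygies of the Kimura $3$-parameter model have degree at most $39+8p$ on every claw tree.
\end{Remark}

The dependence on $|G|$ in Theorem~\ref{syzygies} cannot be better than linear. Indeed, for $G=\ZZ_{3\ell}$ with $\ell\geq2$, Lemma~\ref{composite} gives $t_0(G,3)\ge\frac23|G|$. We expect that this is the true order of growth.

\begin{Conjecture}
There is an absolute constant $\gamma$ such that $t_p(G,n)\le\gamma\,(p+1)|G|$ for all finite abelian groups $G$ and all $n$ and $p$.
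\end{Conjecture}

\end{document}
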